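\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The limit cycle of the Wilhelm--Heinrich oscillator]{The Wilhelm--Heinrich oscillator\\ has a unique limit cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Wilhelm--Heinrich oscillator, a minimal bimolecular mass-action system with three species, has exactly one periodic orbit whenever its positive equilibrium is unstable. This orbit is hyperbolic and attracts every positive solution outside the one-dimensional stable manifold of the equilibrium. This solves a problem of Hal Smith for all rate constants.

We also answer a question of Boros and Hofbauer by showing that the Wilhelm oscillator is permanent. It therefore has a stable limit cycle whenever its positive equilibrium is unstable.
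\end{abstract}

\maketitle

\section{Introduction}

Boros and Hofbauer \cite{BH} analysed three minimal bimolecular mass-action systems with limit cycles. We complete their description of one of these systems and extend that of another.
\begin{enumerate}[(i)]
\item The \emph{Wilhelm--Heinrich oscillator} (Section~\ref{sec:WH}) is known to have a finite, nonzero number of periodic orbits when its positive equilibrium is unstable. Smith \cite{Smith12} asked for this number, and the question is named in \cite[Section 4]{BH} as the main open problem about the system. We show that the number is one.
\item For the \emph{Wilhelm oscillator} (Section~\ref{sec:W}), a stable limit cycle is obtained in \cite[Section 5]{BH} close to the Andronov--Hopf bifurcation, and permanence is left open. We prove permanence, and obtain a stable limit cycle on the whole unstable side of the bifurcation.
\end{enumerate}
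To our knowledge, both problems have remained open. Later work on minimal oscillators, such as the classification by Banaji and Boros \cite{BB} and the study by Remlein et al.\ \cite{Remlein}, concerns local bifurcations.

The proof of (i) draws on several older ideas. We use the second compound equation \cite{Muldowney}, which also underlies the Bendixson criterion applied in \cite{Smith12}. From it we construct an identity of Li\'enard type, and we compare nested cycles in the manner of Zhang \cite{Zhang}. The cycles are nested because of a convexity property, similar to the convexity of carrying simplices studied in \cite{Baigent,ZZ}. Finally, the strategy of determining the type of a nonhyperbolic cycle and then moving a parameter comes from the planar theory of rotated vector fields \cite{Coppel,Duff}. None of the proofs requires a computer.

Section~\ref{sec:prelim} recalls the general results that we need.

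\section{Preliminaries}\label{sec:prelim}

\subsection{Permanence and periodic orbits}

We write $\mathbb{R}_+$ for the positive reals. A differential equation on an open set $D$ is \emph{permanent} if some compact forward invariant subset of $D$ is entered by every solution. Periodic solutions are always nonconstant. A periodic orbit is \emph{hyperbolic} if its nontrivial Floquet multipliers lie off the unit circle. A \emph{stable limit cycle} is an orbitally asymptotically stable periodic orbit. We use the standard theory of stable, unstable, and centre manifolds without further comment.

\subsection{Competitive systems}

Let $D\subseteq\mathbb{R}^3$ be a product of open intervals. A differential equation on $D$ is \emph{competitive} if its Jacobian matrix has nonpositive off-diagonal entries throughout $D$, and \emph{irreducible} if this matrix is irreducible throughout $D$. The next two theorems are \cite[Chapter 3, Theorem 4.2]{Smith95} and \cite[Theorem 1.2]{ZS}, respectively.

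\begin{theorem}\label{thm:PB}
Let a competitive system on $D$ have a unique equilibrium. Assume that it is hyperbolic, with a one-dimensional stable manifold tangent to a positive vector. If a forward orbit lies outside this manifold and has compact closure in $D$, then its $\omega$-limit set is a periodic orbit.
\end{theorem}

\begin{theorem}\label{thm:ZS}
Let an analytic system on $D$ be permanent, competitive, and irreducible. Assume that it has a unique equilibrium, which is unstable and has negative Jacobian determinant. Then the periodic orbits are finite in number and include a stable limit cycle.
\end{theorem}

We also need the following form of the Perron--Frobenius Theorem. If the coefficient matrix of a periodic linear system is irreducible with nonnegative off-diagonal entries, then the Floquet multiplier of largest modulus is positive and simple, and it belongs to a positive solution.

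\section{Wilhelm--Heinrich oscillator}\label{sec:WH}

In 1995, Wilhelm and Heinrich \cite{WH95} introduced the network
\begin{align*}
\mathsf{X}\xrightarrow{\kappa_1}2\mathsf{X},\qquad
\mathsf{X}+\mathsf{Y}\xrightarrow{\kappa_2}\mathsf{Y},\qquad
\mathsf{X}\xrightarrow{\kappa_4}\mathsf{Z}\xrightarrow{\kappa_5}\mathsf{Y}\xrightarrow{\kappa_3}\mathsf{0},
\end{align*}
whose mass-action differential equation is
\begin{align}\label{eq:WH}
\dot x=(\kappa_1-\kappa_4)x-\kappa_2xy,\qquad
\dot y=\kappa_5z-\kappa_3y,\qquad
\dot z=\kappa_4x-\kappa_5z.
\end{align}
The following facts are due to them \cite{WH96} and to Smith \cite{Smith12}; see also \cite[Section 4]{BH}. For $\kappa_1>\kappa_4$, the system is permanent in $\mathbb{R}^3_+$ and has a unique positive equilibrium. This equilibrium is globally asymptotically stable for $\kappa_1-\kappa_4\le\kappa_3+\kappa_5$, and it loses stability in a supercritical Andronov--Hopf bifurcation. Our main result describes the dynamics for all remaining rate constants.

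\begin{theorem}\label{thm:main}
Let $\kappa_1-\kappa_4>\kappa_3+\kappa_5$. Then the system \eqref{eq:WH} has the following properties.
\begin{enumerate}[(i)]
\item There is exactly one periodic orbit in $\mathbb{R}^3_+$.
\item Both of its nontrivial Floquet multipliers lie in $(0,1)$.
\item It attracts every solution in $\mathbb{R}^3_+$ outside the one-dimensional stable manifold of the positive equilibrium.
\end{enumerate}
\end{theorem}

By contrast, the homogenised version of \eqref{eq:WH} admits two limit cycles \cite[Section 4]{BH}. The proof of Theorem~\ref{thm:main} occupies the rest of this section.

\subsection{A third-order equation}

Divide each concentration by its equilibrium value, and rescale time so that $\kappa_3+\kappa_5=2$. With $k=\kappa_1-\kappa_4$ and a prime for the time derivative, we get
\begin{align*}
x'=kx(1-y),\qquad y'=\kappa_3(z-y),\qquad z'=\kappa_5(x-z).
\end{align*}
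Let $a=\min(\kappa_3,\kappa_5)$ and $b=\max(\kappa_3,\kappa_5)$, so that $0<a\le1\le b$. Put
\begin{align*}
B=ab\in(0,1],\qquad C=Bk,\qquad \delta=C-2B.
\end{align*}
The hypothesis of Theorem~\ref{thm:main} reads $\delta>0$, and we assume it from now on. In the coordinates $u=\log x$, $v=u'=k(1-y)$, $w=u''$, the system becomes
\begin{align}\label{eq:u}
u'''+2u''+Bu'=C(1-e^u).
\end{align}
We write $X=(u,v,w)$ and keep the notation $x=e^u$. The equilibrium is $X=0$.

Along a periodic solution of \eqref{eq:u}, the symbol $\oint$ denotes the time integral over the minimal period $T$. We have $\oint(x-1)=0$ and
\begin{align}\label{eq:kernel}
y(t)=\int_0^\infty\psi(\tau)x(t-\tau)\,d\tau,
\end{align}
where $\psi$ is the convolution of the probability densities $ae^{-a\tau}$ and $be^{-b\tau}$. Thus $y>0$, and likewise $z>0$. In particular, $v<k$ on every periodic orbit.

The following functions of a variable $\sigma>-1$ are used throughout:
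\begin{align*}
s=\sigma+1,\quad\theta=\sigma+2,\quad P=(\sigma+a)(\sigma+b),\quad p=\theta P,\quad \varphi=\frac{\sigma}{p-C}.
\end{align*}
They satisfy
\begin{align}\label{eq:basic}
P=\sigma\theta+B\le s^2,\qquad p-C=\sigma(\theta^2+B)-\delta,\qquad \varphi_\sigma=-\frac{\delta+2\sigma^2\theta}{(p-C)^2},
\end{align}
where subscripts denote derivatives. On $[-a,\infty)$, the function $p$ is increasing and strictly convex. The function $p-C$ has a single zero $\sigma_*$, and $\sigma_*>0$.

The variational equation of \eqref{eq:u} is $L\eta=0$, where $L\eta=\eta'''+2\eta''+B\eta'+Cx\eta$. Suppose that two functions $\sigma(t)$ and $Q(t)$ satisfy
\begin{align}\label{eq:Ric}
\sigma'=Q-P,\qquad Q'=Cx-\theta Q.
\end{align}
Then $L$ factorises:
\begin{align}\label{eq:factor}
L\eta=\chi(\eta)'+\theta\chi(\eta),\qquad\text{where }\chi(\eta)=\eta''-\sigma\eta'+Q\eta.
\end{align}
A \emph{framed solution} is a solution $X$ of \eqref{eq:u} on $\mathbb{R}$ together with a solution $(\sigma,Q)$ of \eqref{eq:Ric}, its \emph{frame}, such that $\sigma>-a$, $Q>0$, and $(X,\sigma,Q)$ is bounded as $t\to-\infty$. Since $\theta>1$, every $\eta$ that is bounded with its first two derivatives as $t\to-\infty$ then satisfies
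\begin{align}\label{eq:chi}
\chi(\eta)(t)=\int_{-\infty}^te^{-\int_\tau^t\theta}\,(L\eta)(\tau)\,d\tau.
\end{align}
In particular, $\chi(v)=0$. We need three kinds of framed solutions.

\emph{The equilibrium} has the constant frame $(\sigma_*,Q_*)$ with $Q_*=P(\sigma_*)$. By \eqref{eq:factor}, its eigenvalues are $-\sigma_*-2$ and a nonreal pair with real part $\sigma_*/2>0$.

\emph{Periodic solutions} have periodic frames. Indeed, positive solutions of the second compound equation
\begin{align}\label{eq:compound}
W_1'=W_2-aW_1,\qquad W_2'=W_3-bW_2,\qquad W_3'=CxW_1-2W_3
\end{align}
give solutions of \eqref{eq:Ric} via $\sigma+a=W_2/W_1$ and $Q=W_3/W_1$. We always take the frame given by the Perron--Frobenius solution, and we put
\begin{align*}
\Lambda=\oint\sigma.
\end{align*}
The planes $\chi=0$ are invariant under the variational equation and contain $X'$. On them, the Wronskian $W=v\eta'-w\eta$ satisfies $W'=\sigma W$. Hence the Floquet multipliers are $1$, $e^\Lambda$, and $e^{-\oint\theta}<1$. The orbit is hyperbolic if and only if $\Lambda\ne0$.

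\emph{Unstable manifolds} of periodic orbits with $\Lambda>0$ consist of framed solutions. To see this, consider any smooth locally invariant surface that is tangent to the planes $\chi=0$ along a periodic orbit. Locally it is a graph $w=\Phi(u,v)$ with
\begin{align}\label{eq:inv}
v\Phi_u+\Phi\Phi_v=C(1-e^u)-2\Phi-Bv.
\end{align}
Differentiation shows that $\sigma=\Phi_v$ and $Q=-\Phi_u$ satisfy \eqref{eq:Ric} along the solutions in the surface. They agree with the periodic frame on the orbit. On an unstable manifold, this gives a frame for large negative times, and \eqref{eq:compound} extends it to all times.

In the coordinates $(\eta,-\eta',\eta''+a\eta')$, the variational equation is competitive and irreducible. Let $\mathcal{K}$ be the open cone where these coordinates are positive. The Perron--Frobenius Theorem in reversed time shows that $\mathcal{K}$ contains a stable eigenvector of the equilibrium. It also contains a stable Floquet solution of each periodic orbit with $\Lambda>0$. In particular, Theorem~\ref{thm:PB} applies to \eqref{eq:WH} in the coordinates $(x,y,-z)$.

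\begin{lemma}\label{lem:convex}
Framed solutions have the following properties.
\begin{enumerate}[(i)]
\item If $X_1$ and $X_2$ are different framed solutions, then at all times $X_2-X_1\notin\mathcal{K}\cup(-\mathcal{K})$ and
\begin{align}\label{eq:mono}
(Q_2-Q_1)(u_2-u_1)>(\sigma_2-\sigma_1)(v_2-v_1).
\end{align}
\item A nonconstant framed solution satisfies $Q'v>\sigma'w$.
\item A framed solution does not converge, as $t\to\infty$, to the equilibrium or to a periodic orbit with $\Lambda>0$, unless it lies on that set.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=u_2-u_1$. Then $L_1\eta=-Cx_1(e^\eta-1-\eta)$, so $\chi_1(\eta)<0$ by \eqref{eq:chi}. By symmetry, $\chi_2(\eta)>0$. Subtraction gives \eqref{eq:mono}. Both $\chi_1$ and $\chi_2$ are positive on $\mathcal{K}$, because $\chi(\eta)=Q\eta-(\sigma+a)\eta'+(\eta''+a\eta')$. This proves (i).

Differentiation of $Lv=0$ gives $Lw=-Cxv^2$, so $\chi(w)<0$. Differentiation of $\chi(v)=0$ gives $\chi(w)=\sigma'w-Q'v$. This proves (ii).

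A solution violating (iii) would be asymptotic to a constant or periodic solution. Their difference would approach the stable direction, and so would eventually lie in $\mathcal{K}\cup(-\mathcal{K})$. This contradicts (i).
\end{proof}

We shall apply \eqref{eq:mono} after arbitrary time shifts. It shows that, at equal values of $\sigma$, the values of $u$ are ordered in the same way as those of $\sigma'$.

From \eqref{eq:Ric} and $\chi(v)=0$ we obtain
\begin{align}\label{eq:two}
Cx=\sigma''+(3\sigma+4)\sigma'+p,\qquad C(1-x)=\theta w-(\sigma'+\sigma\theta)v.
\end{align}
The first equation and \eqref{eq:u} yield the identity of Li\'enard type mentioned in the introduction:
\begin{align}\label{eq:Y}
Y'=C-p,\qquad\text{where }Y=\sigma'+\tfrac32\sigma^2+4\sigma+w+2v+Bu.
\end{align}

\subsection{Periodic orbits as plane curves}

To a periodic orbit we associate the closed curve $t\mapsto(\sigma(t),\sigma'(t))$, called its \emph{curve}. We write $\sigma_-=\min\sigma$, $\sigma_+=\max\sigma$, and $I=\oint(C-p)\theta^{-2}$.

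\begin{lemma}\label{lem:curves}
Periodic orbits have the following properties.
\begin{enumerate}[(i)]
\item In each period, $\sigma$ has exactly two critical points, and both are nondegenerate. They divide the orbit into a \emph{rising arc} and a \emph{falling arc}. Moreover, $\sigma_-<\sigma_*<\sigma_+$, and $v>0$ when $\sigma=\sigma_-$. Each arc contains exactly one zero of $v$, which is simple. The maximum of $u$ lies on the rising arc.
\item The curves of two different periodic orbits are disjoint nested Jordan curves. The outer one has the larger $\max u$ and the larger $I$.
\item If $\Lambda\le0$, then $\sigma_-<0$ and $\varphi(\sigma_-)>\varphi(\sigma_+)>0$.
\item $-\frac12s\theta<\sigma'\le(K-\sigma)(\sigma+a)$, where $K=(\delta+\frac{32}{27})/B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Where $\sigma'=0$, we have $Q'=\sigma''$, so $\sigma''v>0$ by Lemma~\ref{lem:convex}(ii). Thus the curve is regular, and it is simple by \eqref{eq:mono}. Its tangent is vertical precisely when $\sigma'=0$, and it turns clockwise at each such point. By Hopf's Umlaufsatz, there are exactly two such points. Since $\oint(C-p)=0$, we have $\sigma_-<\sigma_*<\sigma_+$. Finally, $v$ has opposite signs at the two critical points, and $\sigma'w<0$ at each zero of $v$. This proves (i).

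The curves in (ii) are disjoint by \eqref{eq:mono}, and both surround $(\sigma_*,0)$. Hence they are nested. The claim on $\max u$ follows from \eqref{eq:mono} as well. By \eqref{eq:two},
\begin{align*}
C(1-x)\theta^{-2}=(v/\theta)'-v+2v/\theta,\qquad \oint(Cx-p)\theta^{-2}=\oint\sigma''\theta^{-2}.
\end{align*}
Integration by parts therefore gives
\begin{align*}
I=2\int_{\sigma_-}^{\sigma_+}\Bigl(\frac{u_\uparrow-u_\downarrow}{\theta^2}+\frac{\sigma'_\uparrow-\sigma'_\downarrow}{\theta^3}\Bigr)d\sigma,
\end{align*}
where the arrows indicate the two arcs. By \eqref{eq:mono}, the integrand is positive and is larger for the outer curve. This proves (ii).

In (iii), clearly $\sigma_-<0$. Let $\ell$ be the increasing affine function that agrees with $p-C$ at $\sigma_\pm$. By convexity, $0=\oint(p-C)<T\ell(\Lambda/T)\le T\ell(0)$. The inequality $\ell(0)>0$ is equivalent to $\varphi(\sigma_-)>\varphi(\sigma_+)$, and $\varphi(\sigma_+)>0$ by (i).

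To prove (iv), consider a zero of $\sigma'+s\theta/2$. By \eqref{eq:two} and $p\le\theta s^2$, the derivative there exceeds
\begin{align*}
\tfrac12s\theta\bigl(3\sigma+4-2s-\tfrac12(s+\theta)\bigr)=\tfrac14s\theta>0.
\end{align*}
A periodic function cannot have only such zeros, so it has none. The lower bound follows.

For the upper bound, let $m=v+\sigma$ and $F=\frac32(\sigma+\frac23)^2$. Note that
\begin{align*}
\sigma\theta^2+\tfrac{32}{27}=(\sigma+\tfrac23)^2(\sigma+\tfrac83)\ge F\ge aF.
\end{align*}
By \eqref{eq:u} and \eqref{eq:two},
\begin{align*}
\Bigl(\frac{d}{dt}+a\Bigr)(m'+bm+F)=\delta-\sigma\theta^2+aF\le abK.
\end{align*}
Evaluation at maxima gives first $m'+bm+F\le bK$, and then $m\le K$. The positive periodic functions $q_1=Cx/Q$ and $q_2=Q/(\sigma+a)$ satisfy
\begin{align*}
q_1'=q_1(m+2-q_1),\qquad q_2'=q_2(q_1-a-q_2).
\end{align*}
Hence $q_1\le K+2$ and $q_2\le K+b$. It remains to note that $\sigma'=(\sigma+a)(q_2-\sigma-b)$.
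\end{proof}

\begin{lemma}\label{lem:compact}
Fix $C$, and let $B_n\to B$, where all these parameters lie in $(0,1]\cap(0,C/2)$. Let $X_n$ be a periodic solution for $B_n$, with minimal period $T_n$. Then a subsequence converges to a periodic solution for $B$, and the minimal periods converge to its minimal period.
\end{lemma}
\begin{proof}
We first bound the orbits. We have $y=1$ at the extrema of $u$, and $x(t-\tau)\ge x(t)e^{-k\tau}$ for $\tau\ge0$. Thus \eqref{eq:kernel} gives $x\le M:=(k+a)(k+b)/B$. Consequently $|v|\le kM$, and \eqref{eq:kernel} at the minimum of $u$ gives
\begin{align*}
1\le e^{kM\tau_0}\min x+M\int_{\tau_0}^\infty\psi(\tau)\,d\tau\qquad\text{for all }\tau_0>0.
\end{align*}
So $u$ is bounded uniformly in $n$, and hence so is $X_n$.

Suppose that $T_n\to\infty$ along a subsequence. By Lemma~\ref{lem:curves}(i), suitable shifts of $u_n$ accumulate at a bounded monotone solution, which tends to the equilibrium. After further shifts and passing to a subsequence, we may therefore assume $X_n(0)\to0$. Then $X_n/|X_n(0)|$ accumulates, locally uniformly, at a nonzero solution of the linearisation at $0$. By Lemma~\ref{lem:convex}(i), this solution never enters $\mathcal{K}\cup(-\mathcal{K})$. It thus has no stable component, since that component would dominate as $t\to-\infty$. Hence it oscillates, and $v_n$ has at least three zeros in a fixed interval for large $n$. This contradicts Lemma~\ref{lem:curves}(i).

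So the periods are bounded, and we can pass to a limit. The limit is not the equilibrium, because the equilibrium is hyperbolic. Since $v$ has exactly two zeros per minimal period, both simple, the minimal periods converge as claimed.
\end{proof}

\subsection{Nonhyperbolic periodic orbits}

The next proposition is the heart of the proof. It says that a nonhyperbolic orbit, if there were one, would be a nondegenerate fold that opens in the direction of decreasing $B$.

\begin{proposition}\label{prop:fold}
Let $\Gamma$ be a periodic orbit with $\Lambda=0$, and keep $C$ fixed.
\begin{enumerate}[(i)]
\item The orbit $\Gamma$ is isolated.
\item For slightly larger $B$, no periodic orbit is close to $\Gamma$.
\item For slightly smaller $B$, exactly two periodic orbits are close to $\Gamma$, and one of them has $\Lambda>0$.
\end{enumerate}
Here closeness refers to both the orbit and its minimal period.
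\end{proposition}
\begin{proof}
Let $u$ be maximal on $\Gamma$ at $t=0$, and take the section $v=0$ there. The return map has a one-dimensional centre manifold, which is $C^4$ jointly with the parameter $B$. Parametrise it by $\xi$, where $d\xi=-w\,du$ and $\xi=0$ at $u=u(0)$. Let $R(\xi,B)$ be the reduced return map. At $\Gamma$ we have $R=0$ and $R_\xi=1$. All three statements follow once we prove that, at $\Gamma$,
\begin{align*}
R_B<0\qquad\text{and}\qquad R_{\xi\xi}<0.
\end{align*}

The centre manifold sweeps out a locally invariant surface $w=\Phi(u,v,B)$. We regard $\sigma=\Phi_v$, $Q=-\Phi_u$, and $Y$ as functions on this surface. Let $\Delta$ denote differentiation with respect to the initial value $\xi$ at fixed time. The Wronskian $W=v\Delta v-w\Delta u$ satisfies $W(0)=1$ and $W'=\sigma W$. Thus $R_\xi=\exp\int_0^{T(\xi)}\sigma\,dt$, where $T(\xi)$ is the return time. On $\Gamma$, the function $W$ is positive and periodic, and
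\begin{align}\label{eq:Rxx}
R_{\xi\xi}=\int_0^T\Delta\sigma\,dt+T_\xi\,\sigma(0).
\end{align}
From now on, everything is evaluated along $\Gamma$.

\smallskip
\emph{Step 1: the sign of $R_B$.}
By \eqref{eq:inv}, the periodic function $\Phi_B$ satisfies $\Phi_B'+\theta\Phi_B=-v$. For $\eta=\partial u/\partial B$, the Wronskian $\widetilde W=v\eta'-w\eta$ satisfies $\widetilde W'=\sigma\widetilde W+v\Phi_B$ and $\widetilde W(0)=0$. Therefore
\begin{align*}
R_B=\widetilde W(T)=\oint\frac{v\Phi_B}{W}=-\oint\Bigl(\theta+\frac\sigma2\Bigr)\frac{\Phi_B^2}{W}<0,
\end{align*}
because $\theta+\sigma/2>1/2$.

\smallskip
\emph{Step 2: the surface is concave along $\Gamma$.}
Let $H$ be the quadratic form of minus the Hessian of $\Phi$ in $(u,v)$. Differentiate a family of solutions in the surface twice with respect to the family parameter. The first variation $\eta$ satisfies $\chi(\eta)=0$. The second variation $\eta_2$ satisfies $L\eta_2=-Cx\eta^2$ and $\chi(\eta_2)=-H(\eta,\eta')$. By \eqref{eq:factor},
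\begin{align}\label{eq:H}
\frac{d}{dt}H(\eta,\eta')+\theta H(\eta,\eta')=Cx\eta^2.
\end{align}
The form $H$ is periodic, and $\eta$ grows at most linearly because $\Lambda=0$. Integrating from $-\infty$, we find that $H$ is positive definite. Write
\begin{align*}
H(\eta,\eta')=j\eta^2+h(\eta'-\rho\eta)^2\quad\text{with }j,h>0,\qquad\text{and put }\Xi=Wh.
\end{align*}
Comparison of coefficients in \eqref{eq:H} gives
\begin{align}\label{eq:jrho}
j'=Cx-(\theta+2\rho)j,\qquad \rho'=\frac jh-\rho^2+\sigma\rho-Q,\qquad \Xi'=2(\rho-s)\Xi.
\end{align}

We have $\sigma_u=h\rho$ and $\sigma_v=-h$. The vector field $\partial_u+\rho\partial_v$ therefore annihilates $\sigma$. It maps $Q$ to $j$, and it maps $Y$ to
\begin{align*}
Z=j+\theta\rho-\sigma'-\sigma\theta.
\end{align*}
For any function $F$ on the surface, $\sigma'\Delta F-F'\Delta\sigma=\Xi\,(F_u+\rho F_v)$. Hence
\begin{align}\label{eq:areas}
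\sigma'\Delta\sigma'-\sigma''\Delta\sigma=j\Xi,\qquad \sigma'\Delta Y-Y'\Delta\sigma=Z\Xi.
\end{align}
The chain rule also gives $\sigma'=h(\rho v-w)$ and $Q'=jv+\rho\sigma'$. With \eqref{eq:Ric} and \eqref{eq:two}, this yields
\begin{align}\label{eq:speed}
(\rho+\theta)\sigma'=Cx-p-jv=C-p-Zv+\theta\sigma'/h.
\end{align}

\smallskip
\emph{Step 3: a formula for $R_{\xi\xi}$.}
A \emph{weight} is a periodic function $g>0$ which, on each of the two arcs, is a piecewise smooth function of $\sigma$, and which has the same integral over $[\sigma_-,\sigma_+]$ on both arcs. Given a weight, define on each arc
\begin{align*}
\lambda=\varphi(\sigma_-)-c\int_{\sigma_-}^\sigma g\,d\sigma,\qquad f=\sigma+\lambda(C-p)=(C-p)(\lambda-\varphi).
\end{align*}
The constant $c$ is chosen so that $\lambda=\varphi$ at $\sigma_+$. It is positive by Lemma~\ref{lem:curves}(iii). Since $f$ vanishes at $\sigma_\pm$, we have $f=O(\sigma'^2)$. Thus
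\begin{align*}
\Theta=\lambda\Delta Y-f\Delta\sigma/\sigma'
\end{align*}
is continuous. By \eqref{eq:Y} and \eqref{eq:areas},
\begin{align*}
\Theta'=-\Delta\sigma-cgZ\Xi-fj\Xi/\sigma'^2.
\end{align*}
As $R_\xi=1$, every function $F$ on the surface satisfies $\Delta F(T)=\Delta F(0)-T_\xi F'(0)$. Hence $\Theta(T)-\Theta(0)=T_\xi\sigma(0)$, and \eqref{eq:Rxx} becomes
\begin{align*}
R_{\xi\xi}=-c\oint gZ\Xi-\oint fj\Xi/\sigma'^2.
\end{align*}
So it suffices to find a weight with the following two properties.
\begin{enumerate}[(A)]
\item $f\ge0$.
\item $gZ\Xi>(\nu\Xi)'$ almost everywhere, for some piecewise smooth periodic function $\nu$ whose jumps in time are all downward.
\end{enumerate}
Indeed, (B) implies $\oint gZ\Xi>0$. To check (B), we shall mostly write $g=G\theta^{-3}$ and take $\nu=G\theta^{-2}/2$. Then \eqref{eq:jrho} gives
\begin{align}\label{eq:G}
gZ\Xi-(\nu\Xi)'=\Bigl(gj+\frac{2G-G'}{2\theta^2}\Bigr)\Xi,
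\end{align}
which is positive wherever $G'\le2G$.

\smallskip
\emph{Step 4: the case $\delta\le2$.}
Let $r=1/(\theta^2+B)$, and take $g=-r_\sigma$ on both arcs. Then $G=2\theta^4/(\theta^2+B)^2$, and $G'\le2G$ is equivalent to $2B\sigma'\le\theta^3+B\theta$. This is clear for $\sigma'\le0$. For $\sigma'>0$, we use Lemma~\ref{lem:curves}(iv) and $BK\le\frac{86}{27}<\frac{27}{8}$ to get
\begin{align*}
2B\sigma'\le\tfrac{27}{4}s-2B\sigma s\le\theta^3+B\theta.
\end{align*}
Here we used $(1+s)^3\ge\frac{27}4s$ and $-\sigma s\le\frac14$. So (B) holds.

The function $\varphi/r=1+\delta/(p-C)$ decreases on each side of $\sigma_*$. It is less than $1$ on the left and greater than $1$ on the right. The function $\lambda/r$ is affine in $\theta^2$ and agrees with $\varphi/r$ at $\sigma_\pm$, so it is increasing. Hence $\lambda\ge\varphi$ on $[\sigma_-,\sigma_*)$ and $\lambda\le\varphi$ on $(\sigma_*,\sigma_+]$. This is (A).

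\smallskip
\emph{Step 5: an estimate on the rising arc for $\delta>2$.}
Now $k=2+\delta/B>4$. Let
\begin{align*}
\zeta=j+2s\rho-\sigma'=Z+\sigma(\rho+\theta).
\end{align*}
We claim that
\begin{align}\label{eq:barrier}
\zeta>-\tfrac23s^2\qquad\text{on the part of the rising arc where }\sigma\le0.
\end{align}

At $\sigma=\sigma_-$ we even have $\zeta>0$. For $\rho\ge0$, this is clear from the first expression for $\zeta$. For $\rho<0$, use the second expression: by \eqref{eq:speed} and $0<v<k$,
\begin{align*}
Z=(C-p)/v>B-\theta P/k>B-P=-\sigma\theta.
\end{align*}

Suppose that \eqref{eq:barrier} fails, and consider the first time at which $\zeta=-\frac23s^2$. From \eqref{eq:two} and \eqref{eq:jrho},
\begin{align*}
\zeta'=2sj/h-(\theta+2\rho)\zeta+2s\rho^2+4s^2\rho-\sigma P.
\end{align*}
Since $\sigma\le0$ and $\theta\ge2s$, at this time we have
\begin{align}\label{eq:bracket}
0\ge\bigl(\zeta+\tfrac23s^2\bigr)'>2s\bigl(\rho^2+\tfrac83s\rho+\tfrac23s^2+\tfrac23\sigma'\bigr).
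\end{align}
This forces $\rho<0$, and so $Z\le B-P-\frac23s^2$. We next show that
\begin{align}\label{eq:lower}
(\rho+\theta)\sigma'\ge2s^2.
\end{align}
Note that $C-p\ge\delta>2s^2$. If $v>0$, then \eqref{eq:speed} bounds the left side of \eqref{eq:lower} from below by the smaller of $C-p$ and
\begin{align*}
C-p-kZ\ge(k-\theta)P+\tfrac23ks^2\ge2s^2.
\end{align*}
If $v\le0$, then $u$ has passed its maximum, which is positive. From that moment to the present, comparison with the equilibrium in \eqref{eq:mono} gives $(Q-Q_*)u>(\sigma-\sigma_*)v\ge0$. Hence $u$ has not vanished, so $x>1$. The first equality in \eqref{eq:speed} then gives \eqref{eq:lower}.

Write $\rho=-\tau s$ with $\tau>0$. By \eqref{eq:lower}, $0<\rho+\theta=1+s(1-\tau)\le\max(1,2-\tau)$. Thus \eqref{eq:bracket} and \eqref{eq:lower} imply
\begin{align*}
\tau^2-\tfrac83\tau+\tfrac23+\frac{4}{3\max(1,2-\tau)}<0.
\end{align*}
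For $\tau\ge1$, the left side is at least $-\frac{10}9+\frac43>0$. For $\tau\le1$, we have $1/(2-\tau)\ge\tau$, so it is at least $\tau^2-\frac43\tau+\frac23>0$. This contradiction proves \eqref{eq:barrier}.

By \eqref{eq:barrier}, $j>\frac34j>\frac34(\sigma'-2s\rho-\frac23s^2)$. With $\nu=(1-\sigma)/4$, we conclude from \eqref{eq:jrho} that, on the same part of the rising arc,
\begin{align}\label{eq:rise}
Z\Xi-(\nu\Xi)'>-\sigma(\theta+s)\,\Xi\ge0.
\end{align}

\smallskip
\emph{Step 6: a weight for $\delta>2$.}
Let $r=\frac14-\sigma$ for $\sigma\le0$, and $r=\theta^{-2}$ for $\sigma\ge0$. On the rising arc, take $g=g_\uparrow=-r_\sigma$. Thus $g_\uparrow=1$ for $\sigma<0$, and $g_\uparrow=2\theta^{-3}$ for $\sigma>0$. On the falling arc, we take $g=G\theta^{-3}$, where $G$ is a convex combination of
\begin{align*}
G_0=\tfrac12(1-\sigma_-)(2+\sigma_-)^2\qquad\text{and}\qquad G_1=\min\bigl\{\theta^3,\max\{2,\,0.27\,\theta^4/s^4\}\bigr\}.
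\end{align*}
Since $-1<\sigma_-<0$, we have $G_0\le\min\{\theta^3,2\}\le G_1$ on $[\sigma_-,\sigma_+]$.

We first show that some convex combination gives a weight. Since $1/\varphi=\theta^2+B-\delta/\sigma$, Lemma~\ref{lem:curves}(iii) yields
\begin{align*}
2<\delta<|\sigma_-|\,\sigma_+(\sigma_++4-|\sigma_-|)\le\sigma_+(\sigma_++3).
\end{align*}
Hence $\sigma_+>0.56$, which implies $G_1(\sigma_+)=2$. Clearly $G_0\theta^{-3}\le g_\uparrow$. Let $s_0\in(0.835,0.84)$ be the positive root of $0.27(1+s)=s^4$. The difference $G_1\theta^{-3}-g_\uparrow$ is zero for $s\le s_0$, nonpositive for $s<1$, and nonnegative for $s>1$. Its integral over $[\sigma_-,\sigma_+]$ is therefore at least
\begin{align*}
\int_{s_0}^{3/2}\Bigl(\frac{0.27(1+s)}{s^4}-g_\uparrow\Bigr)ds
&=\frac{0.135}{s_0^2}+\frac{0.09}{s_0^3}+s_0-\frac{13}{150}-1.09\\
&>0.1913+0.1518+0.835-1.1767>0.
\end{align*}
So we can choose the convex combination such that both arcs give the same integral.

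We now verify (B). On the rising arc, take $\nu=(1-\sigma)/4$ for $\sigma\le0$ and use \eqref{eq:rise}. For $\sigma\ge0$, take $\nu=\theta^{-2}$ and use \eqref{eq:G} with $G=2$. On the falling arc, take $\nu=G\theta^{-2}/2$. There $\theta^3$ decreases, and the logarithmic time derivative of $\theta^4/s^4$ is $-4\sigma'/(s\theta)<2$ by Lemma~\ref{lem:curves}(iv). Thus $G'\le2G$, and \eqref{eq:G} applies again. The function $\nu$ is continuous at $\sigma=0$. It does not jump up at $\sigma_+$, because $G(\sigma_+)\le2$. It does not jump up at $\sigma_-$, because $G(\sigma_-)\ge G_0$. So (B) holds.

It remains to verify (A). For $l=-\sigma\in(0,1]$, the ratio $\varphi/r$ increases with $l$ provided that $C-p>l(4l+1)p_\sigma$. This condition reads
\begin{align*}
\delta>l^2\bigl(6(2-l)(1-2l)+4B\bigr).
\end{align*}
It holds, since the right side is at most $l^2(16-18l)<2$. Consequently,
\begin{align*}
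c_0:=\frac{\varphi(\sigma_-)}{r(\sigma_-)}\le\frac{4}{5(\delta+1+B)}<\frac4{15},\qquad\text{and}\qquad\varphi\le c_0r\ \text{ on }[\sigma_-,0].
\end{align*}
On the other hand, $\varphi>1/(\theta^2+1)\ge\frac45r$ for $\sigma>\sigma_*$. It follows that
\begin{align*}
c=\frac{\varphi(\sigma_-)-\varphi(\sigma_+)}{r(\sigma_-)-r(\sigma_+)}<c_0.
\end{align*}
On $[\sigma_-,0]$, both arcs have $g\le1$, so $\lambda\ge c_0r\ge\varphi$ and $f\ge0$. On $[0,\sigma_*]$, we have $f\ge0$ because $\lambda>0$. On $(\sigma_*,\sigma_+]$, both arcs have $g\le4.32\,\theta^{-3}$, and \eqref{eq:basic} gives
\begin{align*}
-\varphi_\sigma>\frac{2\theta}{(\theta^2+1)^2}\ge\frac{32}{25}\theta^{-3}>\frac4{15}\cdot4.32\,\theta^{-3}>cg.
\end{align*}
Thus $\lambda-\varphi$ increases to its value $0$ at $\sigma_+$, and again $f\ge0$. This establishes (A) and completes the proof.
\end{proof}

\subsection{Counting the periodic orbits}

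We first settle the case of small $B$.

\begin{proposition}\label{prop:small}
For each $C>0$ and all sufficiently small $B>0$, the equation \eqref{eq:u} has exactly one periodic orbit.
\end{proposition}
\begin{proof}
We begin with a comparison. Let $\Gamma_1$ be a periodic orbit with $\Lambda_1\le0$, and let the curve of $\Gamma_2$ surround that of $\Gamma_1$. We claim that $\Lambda_2<0$.

Let $\sigma_\pm$ refer to $\Gamma_1$. Choose $\lambda=c\theta^{-2}+\tilde c$ so that $\lambda=\varphi$ at $\sigma_\pm$. By Lemma~\ref{lem:curves}(iii) and $|\sigma_-|<a\le B$,
\begin{align*}
0<c\le\frac{B/\delta}{\frac14-(\sigma_*+2)^{-2}}.
\end{align*}
This bound tends to $0$ as $B\to0$, since $\sigma_*$ stays away from $0$. By \eqref{eq:basic}, $-\theta^3\varphi_\sigma$ has a positive lower bound for $\sigma>-1$, uniformly for small $B$. So for all $B$ below a threshold that depends only on $C$, the function $\lambda-\varphi$ increases on each side of $\sigma_*$. Then $f=\sigma+\lambda(C-p)$ is positive on $(\sigma_-,\sigma_+)$ and negative outside $[\sigma_-,\sigma_+]$. On the common range of $\sigma$, the time element $d\sigma/|\sigma'|$ is smaller for the outer curve. Using $\oint(C-p)=0$, we obtain
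\begin{align*}
\Lambda_2+cI_2=\oint_{\Gamma_2}f<\oint_{\Gamma_1}f=\Lambda_1+cI_1.
\end{align*}
The claim now follows from $I_2>I_1$.

Next, suppose that a periodic orbit $\Gamma$ has $\Lambda>0$. On its local unstable manifold, the map $(\sigma,\sigma')$ is continuous and, by \eqref{eq:mono}, injective. By invariance of domain, some solution in this manifold starts strictly inside the curve of $\Gamma$. By \eqref{eq:mono}, it stays inside and satisfies $u<\max_\Gamma u$ for all times. By permanence, Theorem~\ref{thm:PB}, and Lemma~\ref{lem:convex}(iii), its $\omega$-limit set is a periodic orbit $\Gamma_1$ with $\Lambda_1\le0$. Since $\max_{\Gamma_1}u\le\max_\Gamma u$, Lemma~\ref{lem:curves}(ii) shows that the curve of $\Gamma$ surrounds that of $\Gamma_1$. The comparison gives $\Lambda<0$, a contradiction.

Thus no orbit has $\Lambda>0$ when $B$ is small. By Proposition~\ref{prop:fold}(iii), no orbit has $\Lambda=0$ either. So all periodic orbits are stable limit cycles, and their basins are open and disjoint. By Theorem~\ref{thm:PB}, these basins cover the complement in $\mathbb{R}^3_+$ of the stable manifold of the equilibrium. The complement of a smoothly immersed curve is connected, so there is exactly one basin.
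\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $C$, and let $B$ range over $(0,1]\cap(0,C/2)$. Let $N(B)$ be the number of periodic orbits, and let $n(B)$ be the number of those with $\Lambda=0$. By Lemma~\ref{lem:compact} and Proposition~\ref{prop:fold}(i), both numbers are finite. By permanence and Theorem~\ref{thm:PB}, $N(B)\ge1$.

Hyperbolic orbits persist uniquely under small changes of $B$. Hence Lemma~\ref{lem:compact} and Proposition~\ref{prop:fold} show that, for $\widetilde B$ close to $B$,
\begin{align*}
N(\widetilde B)=\begin{cases}N(B)+n(B)&\text{if }\widetilde B<B,\\ N(B)-n(B)&\text{if }\widetilde B>B.\end{cases}
\end{align*}
So $N$ is nonincreasing. By Proposition~\ref{prop:small}, $N\equiv1$, and therefore $n\equiv0$. This proves (i). Statement (iii) follows from Theorem~\ref{thm:PB}. The periodic orbit is hyperbolic and attracts an open set, so $\Lambda<0$. This proves (ii).
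\end{proof}

We remark that the irreversible limit of the oscillator of Remlein et al.\ \cite[(33)]{Remlein} becomes \eqref{eq:WH} after a translation of one variable. It therefore also has exactly one positive periodic orbit beyond its Andronov--Hopf bifurcation.

\section{Wilhelm oscillator}\label{sec:W}

In 2009, Wilhelm \cite{Wilhelm} proposed the four reactions
\begin{align*}
\mathsf{Y}\xrightarrow{\kappa_1}2\mathsf{Y},\qquad 2\mathsf{X}\xrightarrow{\kappa_2}\mathsf{Z},\qquad \mathsf{Y}+\mathsf{Z}\xrightarrow{\kappa_3}\mathsf{X}+\mathsf{Z},\qquad 2\mathsf{Z}\xrightarrow{\kappa_4}\mathsf{0},
\end{align*}
which give the mass-action system
\begin{align}\label{eq:W}
\dot x=\kappa_3yz-2\kappa_2x^2,\qquad \dot y=\kappa_1y-\kappa_3yz,\qquad \dot z=\kappa_2x^2-2\kappa_4z^2.
\end{align}
Boros and Hofbauer \cite[Section 5]{BH} showed that \eqref{eq:W} is competitive in the coordinates $(-x,y,z)$ and has a unique positive equilibrium. This equilibrium has negative Jacobian determinant, and it is unstable precisely when
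\begin{align}\label{eq:Wunstable}
\kappa_3>4\bigl(\kappa_4+\sqrt{2\kappa_2\kappa_4}\bigr).
\end{align}
They asked whether the system is permanent, although the solutions on the positive $y$-axis are unbounded.

\begin{theorem}\label{thm:W}
The system \eqref{eq:W} has the following properties.
\begin{enumerate}[(i)]
\item It is permanent in $\mathbb{R}^3_+$ for all rate constants.
\item Whenever \eqref{eq:Wunstable} holds, it has a stable limit cycle and only finitely many periodic orbits.
\end{enumerate}
\end{theorem}
\begin{proof}
The notation here is independent of Section~\ref{sec:WH}. After dividing each variable by its equilibrium value, we have
\begin{align*}
\dot x=\alpha(yz-x^2),\qquad \dot y=\gamma y(1-z),\qquad \dot z=\beta(x^2-z^2)
\end{align*}
with $\alpha,\beta,\gamma>0$. For a constant $M>\frac1\alpha+\frac1\beta+\frac1\gamma$, define $\varepsilon$ by $M\alpha\sqrt\varepsilon=\frac14$, and let
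\begin{gather*}
S=1+\frac x\alpha+\frac z{2\beta},\qquad H=1+\frac\varepsilon{x^2},\qquad N=SH+\frac y\gamma,\\
V=M\log N-\frac{\log x}\alpha-\frac{\log y}\gamma-\frac{\log z}\beta.
\end{gather*}
Since $N$ is at least a constant multiple of $\max(1,x,y,z)$, the sublevel sets of $V$ are compact in $\mathbb{R}^3_+$.

In $\dot N$, the terms that contain $yz$ add up to $\varepsilon x^{-2}yz(1-2\alpha S/x)\le0$. Moreover, $2\sqrt\varepsilon/x\le H$. Hence
\begin{align*}
\dot N\le y-\tfrac12H(x^2+z^2)+\alpha\sqrt\varepsilon\,N.
\end{align*}
With $A=yz/x+x^2/z$ and $E=MH(x^2+z^2)/(2N)$, we obtain
\begin{align*}
\dot V\le-\tfrac34+x+2z-A-E+My/N.
\end{align*}

We claim that $2x+3z\le\frac14+\frac12A+E$ everywhere if $M$ is large enough. If $y\ge10\alpha SH$, then $y\ge10x$, and so $A\ge10z+x^2/z\ge4x+6z$. Otherwise $N\le(1+10\alpha/\gamma)SH$, and so
\begin{align*}
E\ge\frac{M(x^2+z^2)}{2(1+10\alpha/\gamma)S}.
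\end{align*}
The claim follows, because $(x^2+z^2)/(S(2x+3z))$ has a positive lower bound on the set $2x+3z\ge\frac14$. For such an $M$,
\begin{align*}
\dot V\le-\tfrac12-\bigl(x+z+\tfrac12A\bigr)+My/N.
\end{align*}

Consider the set where $\dot V\ge-\frac14$. There we have $x+z+\frac12A\le M\gamma$ and $4My\ge N\ge1+\varepsilon/x^2$. Since $A\ge2\sqrt{xy}$, the product $xy$ is bounded above, while $y$ and $x^2y$ are bounded away from $0$. Hence $x$ is bounded away from $0$, and $y$ is bounded above. The bound on $x^2/z$ keeps $z$ away from $0$. So this set has compact closure in $\mathbb{R}^3_+$. Any sublevel set of $V$ that contains it in its interior is forward invariant and is entered by every solution. This proves (i).

The Jacobian matrix is irreducible, since its entries $(1,2)$, $(2,3)$, and $(3,1)$ never vanish in $\mathbb{R}^3_+$. Thus (ii) follows from (i) and Theorem~\ref{thm:ZS}.
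\end{proof}

Two questions from \cite[Section 5]{BH} are not answered here, either for \eqref{eq:W} or for its homogenisation:
\begin{enumerate}[(i)]
\item Is the positive equilibrium globally stable whenever it is locally stable?
\item Is the limit cycle unique whenever the equilibrium is unstable?
\end{enumerate}

\end{document}
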